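\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem*{ques}{Question}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MW}{\mathcal{W}}
\newcommand{\ii}{\textup{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Unbounded components in periodic slices]{The unbounded hyperbolic components in the periodic slices of quadratic rational maps}
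\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bitransitive and capture components of quadratic rational maps in which a sequence can diverge while the multiplier of the attracting cycle stays away from the unit circle. No capture component has this property, and the bitransitive ones that do form an explicit list indexed by rational numbers. In particular, for every $n\geq 2$, we find all the unbounded components of these two types in the curve of maps with a critical point of period $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rees \cite{Ree90} sorted the hyperbolic components in the moduli space $\MM_2\cong\C^2$ of quadratic rational maps into four types, and Milnor \cite{Mil93} asked which components are bounded. The component with disconnected Julia sets is unbounded. Epstein \cite{Eps00} proved that a component with two attracting cycles is bounded exactly when neither cycle is a fixed point. This was extended to bicritical maps by Nie and Pilgrim \cite{NP19}. In arbitrary degree, Dudko and Luo \cite{DL25} proved boundedness for Sierpi\'nski carpet components of disjoint type. In all these theorems each critical point has its own attracting cycle.

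In the two remaining types there is a single attracting cycle, of period $n\geq 2$. The component is \emph{bitransitive} (type B) if both critical points lie in the immediate basin of the cycle, and is a \emph{capture} component (type C) if only one does. Pinching shows that certain components of type B are unbounded \cite{Mak00}, \cite{Tan02}. Nie and Pilgrim ask whether a component of type C can be unbounded. The boundedness problem for type B is also the motivation given by Fu, Yang and Zhang \cite{FYZ20} for their study of $2$-cycles of Siegel disks.

These components are often studied in the curves
\[
V_n=\{[f,c_1,c_2]:\ \text{the critical point } c_1 \text{ has exact period } n\}.
\]
For $V_2$ see \cite{Tim08} and \cite{AY09}, and for $V_3$ see \cite{Ree14}. The punctures of $V_n$ and the limit dynamics at them are described in \cite{Sti93}, \cite{Eps00}, \cite{DeM07}, \cite{KR13} and \cite{Kiw14}. In this paper we decide, for all $n$, which components of types B and C reach a puncture.

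\medskip
Let $f$ be of type B, with a cycle of period $q$. A \emph{hub} of $f$ is a fixed point together with a cycle of $q$ accesses to it, one from each periodic Fatou component. A hub puts a cyclic order on these components, and $f$ acts on it as a rotation by some $p/q$. We say that $f$, and its hyperbolic component, is a \emph{crown} if there is a hub at which the two components containing critical points are neighbors. The simplest crowns are $1/z^2$ and $1-1/z^2$. We write $\mu(f)$ for the multiplier of the attracting cycle and $\phi$ for Euler's function.

\begin{mainthm}
Let $\MH\subset\MM_2$ be a hyperbolic component of type B or C.
\begin{enumerate}
\item If $\MH$ is a crown, then $\{f\in\MH:\mu(f)=0\}$ is unbounded.
\item If $\MH$ is not a crown, in particular if $\MH$ is a capture component, then $\{f\in\MH:|\mu(f)|\leq\rho\}$ is bounded for every $\rho<1$.
\end{enumerate}
There is one crown component of period $2$, and there are exactly $\phi(q)/2$ of period $q\geq 3$.
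\end{mainthm}

Combining the proof with Epstein's theorem, we obtain:

\begin{maincor}
For every $n\geq 2$, exactly $\phi(n)$ of the hyperbolic components of $V_n$ without an attracting fixed point are unbounded. They are the crowns. Every capture component of $V_n$ has compact closure.
\end{maincor}

The Main Theorem does not fully answer Milnor's question. It shows that a component which is not a crown can escape to infinity only while $|\mu|\to 1$, and we do not exclude this. The proof uses internal rays of bounded geometry, and we have no control of them near a Cremer parameter. So the following is left open here.

\begin{ques}
Is every component of type B or C that is not a crown bounded in $\MM_2$?
\end{ques}

The proof starts from the rescaling limits of \cite{Eps00} and from the perturbed Fatou coordinates of Douady, Lavaurs and Shishikura (see \cite{Dou94}, \cite{Shi00}). A parabolic limit is not a contradiction in itself, since one critical point is free to enter the parabolic basin. We use instead the connectedness of $\MH$. Along a path to a puncture, the phase of the perturbation turns infinitely often, so the free critical orbit must cross a certain curve in the dynamical plane. We build the curve so that each point of it either forces $\MH$ to be a crown or lies outside the periodic Fatou components.

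\medskip
The paper is arranged in four further sections.

In \S\ref{sec:crown} we show that a crown is determined by its rotation number (Lemma \ref{lem:rigid}) and reduce the problem to $V_n$ (Lemma \ref{lem:surgery}).

In \S\ref{sec:limit} we prove that a component of type B or C can reach only one kind of puncture (Proposition \ref{prop:limit}). We also answer the question on the marking of critical points raised in \cite{FYZ20}.

In \S\ref{sec:cusp} we study the maps near such a puncture. The key step confines the periodic Fatou components to spiral channels (Lemma \ref{lem:confine}).

In \S\ref{sec:proof} we construct the curve mentioned above and prove the Main Theorem.

\section{Crown components}\label{sec:crown}

In this section we recall some known facts and prove three lemmas that do not involve degeneration.

\subsection{Known facts}

From now on the critical points $c_1,c_2$ are marked. This replaces $\MM_2$ by a finite branched cover and does not affect boundedness. We use the following, see \cite{Ree90}, \cite{McM88}, \cite{Mil93} and \cite{Mil12}.

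\begin{itemize}
\item[(F1)] The multipliers of the three fixed points satisfy $\alpha\beta\gamma-(\alpha+\beta+\gamma)+2=0$. A sequence is bounded in $\MM_2$ if and only if these multipliers are bounded.
\item[(F2)] Any two maps in a component $\MH$ of type B or C are conjugate near their Julia sets by a quasiconformal homeomorphism of $\EC$. Conversely, a hyperbolic map related in this way to a map in $\MH$ belongs to $\MH$.
\item[(F3)] Such a component contains exactly one postcritically finite map, its center. If the period is $n$ and $c_1$ lies in the immediate basin, then $\MH\cap V_n$ is path connected.
\end{itemize}
By (F2), having a hub of a given kind is a property of $\MH$. Also, there is $\ell=\ell(\MH)$ such that
\begin{equation}\label{eq:ell}
f^{i}(c_2)\text{ lies in a periodic Fatou component for all } i\geq\ell \text{ and } f\in\MH.
\end{equation}

We shall locate Fatou components by the next observation.

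\begin{lem}\label{lem:trap}
Let $a$ be an attracting fixed point of a rational map $F$, with immediate basin $U$, and let $\Omega\ni a$ be open. If every point of $\partial\Omega$ is in the Julia set or has an iterate outside $\overline\Omega$, then $U\subset\Omega$.
\end{lem}

\begin{proof}
Otherwise, among the closed disks centered at $a$ in the hyperbolic metric of $U$, there is a smallest one $Y$ meeting $\partial\Omega$. Then $Y\subset\overline\Omega$, and $F(Y)\subset Y$ by the Schwarz lemma. A point of $Y\cap\partial\Omega$ contradicts the hypothesis.
\end{proof}

\subsection{Rigidity of crowns}

Call a hub \emph{positive} if, in the counterclockwise order, the component of $c_2$ comes immediately after that of $c_1$. Call it \emph{negative} if it comes immediately before.

\begin{lem}\label{lem:rigid}
Two marked components of type B which have hubs of the same sign and the same rotation number coincide.
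\end{lem}

\begin{proof}
Let $f,\tilde f$ be the centers. The accesses of the hub of $f$ are represented by internal rays. These form a star $\Sigma$ whose tips are the postcritical points, and $f:\Sigma\to\Sigma$ is a homeomorphism. Define $\tilde\Sigma$ in the same way.

By hypothesis there is an orientation preserving homeomorphism $h$ of $\EC$ which sends $c_i$ to $\tilde c_i$ and conjugates $f|_\Sigma$ to $\tilde f|_{\tilde\Sigma}$. On each leg we take $h$ to preserve the modulus of the B\"ottcher coordinate. Since $h$ matches the critical values, it has two lifts $h_1$ with $\tilde f\circ h_1=h\circ f$. Choose the one that matches the centers of the stars. Unique path lifting gives $h_1=h$ on $\Sigma$. As $\EC\setminus\Sigma$ is a disk, $h_1$ is isotopic to $h$ relative to $\Sigma$. By Thurston's rigidity theorem \cite{DH93}, $f$ and $\tilde f$ are conformally conjugate.
\end{proof}

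\subsection{Reduction to a periodic critical point}

\begin{lem}\label{lem:surgery}
Let $\MH$ be of type B or C with period $n$. If $\MH\cap V_n$ is bounded for both markings, then $\{f\in\MH:|\mu(f)|\leq\rho\}$ is bounded for every $\rho<1$.
\end{lem}

\begin{proof}
Let $|\mu(f)|\leq\rho$. Identify each periodic Fatou component with $\D$, with the attracting point at $0$. Along the cycle, $f$ becomes a sequence of Blaschke products fixing $0$. One or two of them are quadratic and the others are rotations. So one quadratic factor $b$ has $|b'(0)|\leq\sqrt\rho$, and it belongs to a compact family.

Choose $r=r(\rho)<1$ such that $\D_r=\{|z|<r\}$ contains the critical values of all the members of this family. Then $b^{-1}(\D_r)$ is a Jordan domain containing $\overline{\D}_r$. On this domain replace $b$ by a $K$-quasiregular double cover of $\D_r$ which equals $b$ on the boundary and $z^2$ on $\D_r$. By compactness we can take $K=K(\rho)$.

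The union of the disks $\D_r$ in the periodic components is forward invariant. Hence each orbit meets the non-conformal annulus $b^{-1}(\D_r)\setminus\D_r$ at most once. Straightening gives a map $\tilde f\in V_n$ which is $K$-quasiconformally conjugate to $f$ near the Julia set. By (F2), $\tilde f\in\MH$. The multipliers of corresponding repelling fixed points satisfy $\log|\gamma|\leq K\log|\tilde\gamma|$, so (F1) finishes the proof.
\end{proof}

\section{Limit dynamics}\label{sec:limit}

\subsection{The punctures that can be reached}

Put two repelling fixed points at $0$ and $\infty$ and the finite pole at $1$. Then
\begin{equation}\label{eq:normal}
f(z)=Az\Big(1+\frac{s^2}{z-1}\Big),\qquad c_1=1-s,\quad c_2=1+s.
\end{equation}
The multipliers are $\alpha=A(1-s^2)$ at $0$, $\beta=1/A$ at $\infty$, and
\[
\gamma=A-\frac{(A-1)^2}{As^2}.
\]
In the coordinate $\zeta=(z-1)/s$ we have $f(z)=A(1+s^2+s(\zeta+1/\zeta))$. So the deck involution of $f$ is $\iota(\zeta)=1/\zeta$.

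Suppose that $s\to0$, that $A\to\omega=e^{2\pi\ii p/q}$ with $p/q$ in lowest terms, and that $T=(A^q-1)/s$ stays bounded. Away from $z=1$ we have $f(z)=Az(1+O(s^2))$. Therefore, in the coordinate $\zeta$,
\begin{equation}\label{eq:GT}
f^q(\zeta)=G_T(\zeta)+O(s),\qquad G_T(\zeta):=\zeta+T+1/\zeta,
\end{equation}
locally uniformly on $\C^*$. This is the limit found in \cite{Eps00}.

For $q\geq2$, the equation $f^q(c_1)=c_1$ has a unique solution $T=1+O(s)$ near $T=1$. It defines a holomorphic family $f_s\in V_q$ for small $s\neq 0$, which depends on $p/q$. We call a sequence $s_k\to0$ \emph{admissible} if
\[
\im s_k>0\quad\text{and}\quad \re s_k=O(|s_k|^2).
\]

\begin{prop}\label{prop:limit}
Let $\MH$ be of type B or C with period $n$, and let $f_k\in\MH\cap V_n$ diverge. After passing to a subsequence, $f_k$ is conjugate to $f_{s_k}$, where the family is associated with some $p/q$ with $q=n$, and $(s_k)$ is admissible.
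\end{prop}

\begin{proof}
We pass to subsequences freely and omit the index $k$.

\emph{Step 1: the limit exists.} All fixed points are repelling. If two multipliers tended to $\infty$, the third would tend to $0$ by (F1). So $\gamma\to\infty$ while $\alpha,\beta$ stay bounded, and then $\alpha\beta\to1$. In \eqref{eq:normal} this means $s\to0$ and $A\to\omega$ with $|\omega|=1$.

Since $f^n(c_1)=c_1$, the number $\omega$ is a root of unity, of some order $q\leq n$. If $(A^q-1)/s\to\infty$, then induction gives
\[
f^{jq}(c_1)=1+(j+o(1))(A^q-1)\qquad(j\geq1),
\]
and $c_1$ cannot have period $n$. So $(A^q-1)/s$ has a finite limit $T$. We have $q\geq 2$, since otherwise $\gamma\to1-T^2$.

By \eqref{eq:GT} there are two possibilities for the critical point $-1$ of $G_T$:
\begin{itemize}
\item[(i)] $G_T^j(-1)=0$ for some $j$ with $jq<n$; or
\item[(ii)] $n=mq$ and $G_T^m(-1)=-1$.
\end{itemize}
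In case (ii) the exact period of $-1$ is $m$, because an attracting cycle of smaller period would persist and attract $c_1$. In both cases the other critical point $+1$ must lie in the basin $\MA$ of the parabolic point $\infty$.

\emph{Step 2: the Fatou component $U\ni c_1$ is not uniformly bounded in the coordinate $\zeta$.} By \eqref{eq:ell}, $U$ contains $f^i(c_2)$ for all large $i$ in some residue class modulo $n$. For fixed $i$, the $\zeta$-coordinate of this point tends to $G_T^{i/q}(1)$ if $q\mid i$, and to $\infty$ otherwise. Since $G_T^j(1)\to\infty$, the claim follows.

\emph{Step 3: case \textup{(i)} is impossible.} Let $\Omega$ be a small disk about $\zeta=-1$. On $\partial\Omega$, the map $f^n$ converges to $\infty$ or to $G_T^{n/q}$, and $G_T^{n/q}(-1)=\infty$. So $f^n(\partial\Omega)\cap\overline\Omega=\emptyset$ for large $k$. Lemma \ref{lem:trap} gives $U\subset\Omega$, contrary to Step 2.

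\emph{Step 4: $m=1$ in case \textup{(ii)}.} The basin $\MA$ is completely invariant and simply connected. The Julia set of the geometrically finite map $G_T$ is locally connected \cite{TY96}. Hence the components $B_0\ni-1,B_1,\dots,B_{m-1}$ of the immediate attracting basin are Jordan domains.

Suppose $m\geq2$. If $\infty$ were on the boundary of one $B_i$, it would be on the boundary of all of them. Then $G_T$ would permute their germs at $\infty$ cyclically while fixing the germ of an attracting petal. This is impossible for an orientation preserving local homeomorphism. So all the sets $\overline B_i$ are compact in $\C^*$.

Near $\partial B_0$, the map $G_T^m$ is a local homeomorphism which sends the outside of $B_0$ to the outside. It uniformly expands the hyperbolic metric of the complement of the postcritical closure. So a thin neighborhood $\Omega$ of $\overline B_0$, measured in this metric, satisfies $G_T^m(\partial\Omega)\cap\overline\Omega=\emptyset$. The same holds for $f^n$ when $k$ is large. Lemma \ref{lem:trap} again contradicts Step 2.

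Thus $n=q$, $T=1$ and $f=f_s$. From $|A|<1<|A(1-s^2)|$ and $A^q=1+s+O(s^2)$ we get $\re s=O(|s|^2)$. Exchanging the two fixed points $0$ and $\infty$ replaces $s$ by $-s$, so we can arrange that $\im s>0$.
\end{proof}

\subsection{The model map}\label{subsec:model}

Let $G=G_1$. The coordinate $1/(\zeta+1)$ conjugates $G$ to $w\mapsto w-w^2$. So its Fatou set consists of two Jordan domains: the superattracting basin $B\supset(-\infty,0)$ of $-1$ and the parabolic basin $\MA\supset(0,\infty)$. We fix notation for the standard Fatou coordinates (see \cite{Dou94} and \cite{Shi00}).

The attracting coordinate $\varphi^+:\MA\to\C$ satisfies $\varphi^+\circ G=\varphi^++1$ and $\varphi^+(1)=0$. It is a branched covering whose critical values are the integers $\leq0$. Let $\psi_0$ be the inverse branch on $\C\setminus(-\infty,0]$ which maps $(0,\infty)$ onto $(1,\infty)$. It sends the upper half-plane into $\{\im\zeta>0,\ |\zeta|>1\}$, and symmetrically for the lower one.

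The repelling coordinate $\varphi^-$ is defined on a left half-plane and is chosen real on the real axis. Its inverse extends to a meromorphic map $\chi:\C\to\EC$ with $\chi(u+1)=G(\chi(u))$ and $\chi(\R)=(-\infty,-1)$. When $|\im u|$ is large, $\chi(u)\in\MA$ and $\varphi^+(\chi(u))=u+O(1)$. Fix $\delta>0$ such that
\begin{equation}\label{eq:delta}
\chi(\{|\im u|\leq3\delta\})\subset B.
\end{equation}

The map $G$ sends the lower half-plane conformally onto
\[
\MD=\C\setminus\big((-\infty,-1]\cup[3,\infty)\big).
\]
The iterates of the inverse $g_-$ converge to $\infty$ in the repelling petal. We extend $\varphi^-$ to $\MD$ by $\varphi^-=\varphi^-\circ g_-^m+m$. Then $\chi\circ\varphi^-=\mathrm{id}$ on $\MD$.

Finally, we define a curve in the lower half-plane by
\begin{equation}\label{eq:Gamma}
\Gamma(t)=\begin{cases}1/\psi_0(-\tfrac12+\ii t),& t>0,\\[2pt] \psi_0(-\tfrac12+\ii t),& t<0.\end{cases}
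\end{equation}
The two halves meet at $t=0$, at a point of the lower unit semicircle. We have $\varphi^+(\Gamma(t))=-\frac12+\ii t$, and $\im\varphi^-(\Gamma(t))\to-\infty$ as $t\to-\infty$.

\subsection{The marking in the Siegel slice}

This subsection is not used later. For $\lambda=e^{2\pi\ii\theta}$, the limit map in \cite{FYZ20} is $g_\infty(z)=\lambda(z+z^2)/(1+\lambda z)$. It is shown there that the question on the marking has a positive answer for $\theta$ as soon as $-(1-\kappa)^{-1}$ lies in the parabolic basin of $g_\infty$, where $\kappa=\sqrt{1-\lambda}$ and $\re\kappa>0$.

The substitution $1+\lambda z=-\kappa\zeta$ conjugates $g_\infty$ to $G_\kappa$ and sends this point to $\zeta=1$. On the right half-plane, $\re G_\kappa(\zeta)\geq\re\zeta+\re\kappa$. So the answer is positive for every bounded type $\theta$.

\section{Dynamics of $f_s$ for small $s$}\label{sec:cusp}

Fix $p/q$ with $q\geq 2$ and put $F=f_s^q$. All limits in this section are taken along admissible sequences.

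\subsection{The phase}

For $j\in\Z/q\Z$ let $\xi_j=e^{2\pi\ii j/q}$, and choose $0\leq r<q$ with $\omega^r\xi_j=1$. The \emph{$j$-th chart} is the coordinate $\zeta$ defined by $A^rz=1+s\zeta$. In these charts $f_s^r$ converges to the identity, so in every chart $F\to G$ locally uniformly on $\C^*$.

Let $a_j$ be the point of the superattracting cycle near $-1$ in the $j$-th chart, and let $U_j$ be its Fatou component. Thus $a_0=c_1$ and $f_s(U_j)=U_{j+p}$. Each compact subset of $B$ lies in $U_j$ when $s$ is small. The critical values of $F$ converge to the points $-1$ and $3$ of the $q$ charts.

Let $d(z)$ be the distance from $z$ to the $q$-th roots of unity, divided by $|s|$. Put
\[
N=\frac{2\pi}{q|s|},\qquad w=\frac{\log(z/\xi_j)}{\log A^q}.
\]
By \eqref{eq:normal}, in this coordinate $F(w)=w+1+O(1/d+|s|)$. Fix a large $R$ and let
\[
S_j=\{R<\re w<N-R\}.
\]
This strip joins the $j$-th chart, on its left, to the $(j+1)$-th chart, on its right. Its upper end is the fixed point $0$ and its lower end is $\infty$.

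We use the following result \cite[\S2.5]{Shi00}. If a holomorphic map $F$ on a wide vertical strip satisfies $|F(w)-w-1|\leq\frac14$ and $|F'(w)-1|\leq\frac14$, then there is a univalent $\Phi$ on the strip with $\Phi\circ F=\Phi+1$. It is unique up to an additive constant and depends continuously on $F$, also when the strips converge to a half-plane.

Let $\Phi_j$ be this coordinate on $S_j$. Extend it by the functional equation to compact subsets of $\MA$ in the $j$-th chart. Normalize it to vanish at the critical point of $F$ near $\zeta=1$. Then $\Phi_0(F^m(c_2))=m$, and for suitable constants $\sigma_j$,
\begin{equation}\label{eq:conv}
\Phi_j\to\varphi^+\text{ in the $j$-th chart},\qquad \Phi_j-\sigma_j\to\varphi^-\text{ in the $(j+1)$-th chart}.
\end{equation}
We define $\sigma_j$ by requiring equality at a fixed point far out on the negative real axis, so $\sigma_j$ is continuous in $s$.

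Since $f_s$ commutes with $F$, the difference $\Phi_{j+p}\circ f_s-\Phi_j$ is a constant, and by the normalization it is an integer. Hence the $\sigma_j$ agree modulo $\Z$ up to $o(1)$. We call $\sigma=\sigma_{-1}$ the \emph{phase}. We say that $v\in\C$ lies in the Fatou set if the points $\Phi_j^{-1}(v+m)$ do. This does not depend on $j$ or on the integer $m$.

\begin{lem}\label{lem:phase}
Write $\re s=t|s|^2$. For $t$ in a bounded set and $s$ small enough,
\[
\re\sigma=N(1+O(1/R)),\qquad \im\sigma=\frac{2\pi t}{q}(1+O(1/R))+O(1),
\]
where the implied constants do not depend on $t$.
\end{lem}

\begin{proof}
The critical orbit crosses $S_j$ in $N(1+O(1/R))$ steps, which gives the first formula. For the second, put $h(z)=|s|^{-1}\log|z|$. We have
\[
\re\frac1{z-1}=-\frac12+\frac{|z|^2-1}{2|z-1|^2},\qquad \im s^2=O(|t||s|^3),\qquad \log|A^q|=(t+O(1))|s|^2.
\]
Inserting these in \eqref{eq:normal}, we get near the unit circle
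\[
h(F(z))-h(z)=t|s|+O(|s|)+O\big(|h(z)|/d(z)^2\big)+O\big(|ts|/d(z)\big).
\]
Along the crossing, $\sum d^{-2}=O(1/R)$ and $\sum|s|/d=o(1)$. The orbit enters with $h=o(1)$. It therefore leaves with $h=\frac{2\pi t}q(1+O(1/R))+O(1)$.

In the next chart, $h=-\im\zeta+o(1)=-\im\varphi^-+O(1)$. By \eqref{eq:conv}, $\im\varphi^-=-\im\sigma+o(1)$ on the critical orbit.
\end{proof}

In the rest of this section we assume, as we may after passing to a subsequence, that $\sigma\to\sigma_\infty$ modulo $\Z$. We put $y=\im\sigma_\infty$.

\subsection{Spirals}

A \emph{horizontal curve} is the lift to $\C$ of an essential Jordan curve in $\C/\Z$. Let $\Lambda\subset\{\im v<y+3\delta\}$ be a horizontal curve with $\Z$ strictly below it, and let $\MW$ be its closed upper side.

The set $\MW$ is simply connected and contains no critical value of $\varphi^+$. So $\psi_0$ extends from a high half-plane to a univalent inverse branch $\psi$ on a neighborhood of $\MW$, with $\psi(v+1)=G(\psi(v))$. Forward orbits enter the attracting petal, so $\psi=\psi_0$ far to the right.

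The maps $v\mapsto\psi(v-m)$ omit $B$, and they converge to $\infty$ when $\im v$ is large. By Montel's theorem they converge to $\infty$ on all of $\MW$, necessarily within the repelling petal. Hence $\psi=\chi\circ\vartheta$ for a univalent map $\vartheta$ commuting with $v\mapsto v+1$. The connected set $\vartheta(\MW)$ has points of large imaginary part, and it avoids the strip in \eqref{eq:delta}. Thus
\[
\Lambda':=\vartheta(\Lambda)+\sigma_\infty\subset\{\im v>y+3\delta\}
\]
is a horizontal curve above $\Lambda$.

\begin{lem}\label{lem:spiral}
Let $\Lambda_k$ be horizontal curves converging uniformly to $\Lambda$. For large $k$ there are pairwise disjoint arcs $\lambda_0,\dots,\lambda_{q-1}$, landing at the fixed point $0$ in this counterclockwise order, such that:
\begin{enumerate}
\item $\lambda_{j+1}$ starts near the right end of $S_j$ and follows $\Phi_j^{-1}(\Lambda_k)$ to the left end. It then crosses the $j$-th chart close to $\psi(\Lambda)$, and runs through $S_{j-1}$ along a horizontal curve close to $\Lambda'$.
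\item The remaining parts of the arcs meet each strip only above the curve close to $\Lambda'$. In each chart they accumulate only on $\psi(\MW)\cup\{\infty\}$.
\item $F$ shifts each arc along itself, away from $0$.
\end{enumerate}
If $\Lambda\subset\{|\im v-y|\leq2\delta\}$, then $\lambda_j\subset U_j$, and these arcs form a hub with rotation number $p/q$.
\end{lem}

\begin{proof}
Pull back a fundamental arc of $\Phi_j^{-1}(\Lambda_k)$ through the $j$-th chart, following $\psi$. This takes a bounded number of steps. By \eqref{eq:conv} it arrives in $S_{j-1}$ close to a fundamental arc of $\Lambda'$, and we continue it there by translations. This gives the part of $\lambda_{j+1}$ described in (1).

Near the right end of $S_{j-1}$, join $\lambda_j$ to $\lambda_{j+1}$ by an arc $e_j$ which lies between the two horizontal curves and is disjoint from its translates. Take, for each $j$, the arc $e_j$ and the piece of $\lambda_{j+1}$ between $e_{j+1}$ and $e_j$. These form a Jordan curve, bounding a disk $D\ni0$. In each chart, $\overline D$ accumulates only on $\psi(\MW)\cup\{\infty\}$, up to the far left part of the repelling petal. The set $\psi(\MW)$ contains neither $-1$ nor $3$. So $\overline D$ contains no critical value of $F$.

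Shift every piece of $\partial D$ backward by one step. The result is a Jordan curve in $\overline D$, still surrounding $0$, which $F$ maps onto $\partial D$ by an orientation preserving homeomorphism. So there is an inverse branch $g:\overline D\to\overline D$ of $F$ with $g(0)=0$ and $g(D)\neq D$. By the Schwarz lemma, $g^m\to0$ locally uniformly in $D$.

Continue the arcs by iterating $g$. They enter $D$, so they land at $0$. The outermost fundamental arcs on $\partial D$ are pairwise disjoint and lie outside $g(\overline D)$, apart from one endpoint each. Since $g$ is injective, the full arcs are simple and disjoint. A point of $\overline D$ strictly between the two horizontal curves in a strip leaves $D$ through some $e_j$, so it lies on none of the arcs. This proves (1)--(3).

In the last case, the initial part of $\lambda_j$ lies in a compact subset of $B$, by \eqref{eq:delta}. Hence $\lambda_j\subset U_j$. Since $\Phi_{j+p}\circ f_s-\Phi_j\in\Z$, the map $f_s$ sends the germ of $\lambda_j$ at $0$ to that of $\lambda_{j+p}$.
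\end{proof}

There is a mirror statement for curves with $\Z$ above them. The arcs then land at the fixed point $\infty$, in the opposite cyclic order.

\subsection{When the free critical point is in the immediate basin}

\begin{lem}\label{lem:attach}
In Lemma \ref{lem:spiral}, let $\Lambda$ be a line in $\{|\im v-y|\leq2\delta\}$. Suppose that there are arcs $P_k$ of bounded diameter in the Fatou set, each joining $\Lambda_k$ to an integer. Suppose also that $P_k$ meets $\Lambda_k$ only at its initial point and is disjoint from its nonzero integer translates. Then $c_2\in U_1$ for large $k$. In particular $f_{s_k}$ is a crown, with a positive hub of rotation number $p/q$.
\end{lem}

\begin{proof}
Translate $P_k$ so that it ends at $0$. It projects to a simple arc in the half-cylinder below $\Lambda_k$, from the boundary to the marked point $0$. Any two such arcs are isotopic if the initial point may slide along the boundary. So $P_k$ is homotopic to a vertical segment, through paths from $\Lambda_k$ to $0$ that otherwise avoid $\Z$.

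Both arcs lie in a fixed rectangle $Q$ whose boundary avoids $\Z$. Since $Q\setminus\Z$ is a retract of $\C\setminus\Z$, the homotopy can be taken in $Q$.

Choose $m$ so that $Q+m$ lies far to the right. Consider the components of $F^{-m}(\Phi_0^{-1}(Q+m))$ in the $0$-th chart that meet the relevant part of $\lambda_1$. For large $k$, the map $\Phi_0$ sends them onto $Q$ as branched coverings, with critical values only at integers. So the homotopy lifts, with initial points on $\lambda_1$.

The lift of the vertical segment is close to its image under $\psi_0$, and hence ends at $c_2$. So the lift of $P_k$ also ends at $c_2$. It lies in the Fatou set and starts in $U_1$.
\end{proof}

\subsection{Confinement of the periodic components}

Define the open set
\[
\MO=\{u\in\C:\ \chi(u)\in\MA\ \text{ and }\ \im\varphi^+(\chi(u))<y+\delta\}.
\]
It is invariant under $u\mapsto u+1$ and contains a lower half-plane. Let $\MO^-$ be the component containing this half-plane.

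\begin{lem}\label{lem:confine}
Suppose that $y>0$ and $-\sigma_\infty\in\MO^-$. Then for every sufficiently large integer $m$ we have $F^m(c_2)\notin U_0\cup\dots\cup U_{q-1}$ for all large $k$.
\end{lem}

\begin{proof}
In $\C/\Z$, join $-\sigma_\infty$ to a lower half-cylinder by an arc in $\MO^-$. Take the boundary of a thin neighborhood of their union, and translate it by $\sigma_\infty$. We obtain a horizontal curve $\Lambda$ with $\Z$ below it, such that $\Lambda-\sigma_\infty$ and its lower side lie in $\MO$. By \eqref{eq:delta}, $\Lambda\subset\{\im v<y-3\delta\}$. Let $\lambda_j$ be the arcs given by Lemma \ref{lem:spiral} for $\Lambda_k=\Lambda$.

The set $E=\{\zeta\in\MA:\im\varphi^+(\zeta)<y+\delta\}$ contains the following three sets:
\begin{itemize}
\item the image under $\chi$ of the lower side of $\Lambda-\sigma_\infty$;
\item a lower half-plane;
\item the image under $\psi_0$ of the far right part of the lower side of $\Lambda$.
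\end{itemize}
Hence there is an arc $\kappa\subset E$, far from the origin and passing below it, which joins the far left part of $\chi(\Lambda-\sigma_\infty)$ to the far right part of $\psi(\Lambda)$. We can take it to be otherwise disjoint from these two curves and from $\psi(\MW)$.

A small perturbation of $\kappa$ in the $j$-th chart is an arc $\kappa_j$ joining $\lambda_j$ to $\lambda_{j+1}$. Consider the Jordan curve formed by $\kappa_j$, the parts of $\lambda_j$ and $\lambda_{j+1}$ between $\kappa_j$ and $0$, and the point $0$. It separates $a_j$ from the fixed point $\infty$. Let $\Omega_j$ be its side containing $a_j$.

Take $M$ large compared with the size of $\kappa$, and take any fixed $M'>M$. By Lemma \ref{lem:spiral}(1) and (2), for large $k$ the set
\[
Q_j=\{z\in S_j:\ M\leq\re\Phi_j(z)\leq M',\ \im\Phi_j(z)\leq y+\delta\}
\]
does not meet $\partial\Omega_j$. Indeed, the only part of the arcs that enters $Q_j$ is the part of $\lambda_{j+1}$ to the right of $\kappa_j$. Since $Q_j$ extends down to $\infty$, it is disjoint from $\overline\Omega_j$. For the same reason, the points of $Q_j$ below $\Lambda$ lie outside every $\overline\Omega_i$.

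We claim that, for a suitable $M'$, every point of $\partial\Omega_j\setminus\{0\}$ has an iterate in $Q_j$. Points of $\lambda_{j+1}$ move along this arc into $Q_j$. Points of $\lambda_j$ move along it until they are close to a fixed compact piece of $\chi(\Lambda-\sigma_\infty)$. This piece and $\kappa$ are compact subsets of $E$. So a fixed iterate of $G$ carries them far into the attracting petal, at heights below $y+\delta$. By \eqref{eq:conv}, the same iterate of $F$ carries the nearby points into $Q_j$. This proves the claim.

The point $0$ is in the Julia set, since it is fixed by the contraction $g$. Lemma \ref{lem:trap} now gives $U_j\subset\Omega_j$ for all $j$. For an integer $m\in[M,M']$, the point $F^m(c_2)=\Phi_0^{-1}(m)$ lies in $Q_0$ below $\Lambda$. So it lies in none of the $U_j$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first construct the crowns, and then show that no other component reaches a puncture.

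\begin{lem}\label{lem:crowns}
For each $p/q$ with $q\geq 2$, there is a marked component $\MB_{p/q}$ having a positive hub of rotation number $p/q$ and a negative hub of rotation number $-p/q$. It contains $f_s$ whenever $s$ belongs to the tail of an admissible sequence with $|\im\sigma|\leq\delta$. The set $\MB_{p/q}\cap V_q$ is unbounded, and every marked crown component is one of the $\MB_{p/q}$.
\end{lem}

\begin{proof}
Suppose $|y|\leq\delta$. By \eqref{eq:delta}, the strip $\{|\im v|\leq\delta\}$ lies in the Fatou set for large $k$. Apply Lemma \ref{lem:attach} to the line $\im v=\delta$ and a vertical segment, and apply its mirror statement to $\im v=-\delta$. We get that $c_2\in U_1$ and that $f_s$ has both hubs. By Lemma \ref{lem:rigid}, all these maps lie in one component $\MB_{p/q}$.

By Lemma \ref{lem:phase}, $\im\sigma$ changes sign as $t$ runs through a fixed large interval. So it vanishes for some $s$ of any given small modulus. Since $\gamma\to\infty$ as $s\to0$, the set $\MB_{p/q}\cap V_q$ is unbounded. The last statement follows from Lemma \ref{lem:rigid}.
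\end{proof}

\begin{prop}\label{prop:barrier}
Let $\MH$ be a marked component of type B or C with period $n$. If $\MH\cap V_n$ is unbounded, then $\MH$ is a crown.
\end{prop}

\begin{proof}
Suppose that $\MH$ is not a crown. By Proposition \ref{prop:limit}, outside a compact set $\MH\cap V_n$ consists of maps $f_s$ with $q=n$, $\im s>0$ and $|\re s|\leq t_0|s|^2$, for some constant $t_0$. There $p/q$ is locally constant and $s$ is continuous.

By (F3), for some $p/q$ and arbitrarily small $r$, there is a path in $\MH$ along which $|s|\leq r$ and $|s|$ passes from $r$ to $r/2$. By Lemma \ref{lem:phase}, $\re\sigma$ increases along this path by an amount tending to $\infty$ as $r\to0$. Moreover $|\im\sigma|\leq Y$ for a constant $Y$.

By Lemma \ref{lem:crowns}, $|\im\sigma|>\delta$ on the whole path when $r$ is small. The two signs are mirror images of each other, so we assume that
\[
\delta<\im\sigma\leq Y.
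\]
By compactness, the conclusions of \S\ref{sec:cusp} hold for all the maps on these paths when $r$ is small.

\emph{Step 1: the rays.} Let $R_j\subset U_j$ be the internal ray of $F$ of angle $0$. In the $j$-th chart it converges to $(-\infty,-1)$. In the strips it therefore follows a horizontal curve $C^1$-close to the line $\im v=\im\sigma$.

By Lemma \ref{lem:spiral}, these rays contain no critical points, land at $0$, and form a hub. They depend continuously on $s$ up to the landing point, because the convergence $g^m\to0$ is locally uniform in $s$. Since $\MH$ is not a crown,
\begin{equation}\label{eq:notU1}
c_2\notin U_1.
\end{equation}

\emph{Step 2: the barrier.} We work in the $0$-th chart. Let $z_0$ be the point of $R_0$ at the potential which $-2$ has for $G$. Let $z_1$ be the point of $R_1$ near $\psi_0(-\frac12+\ii\im\sigma)$ at which $\re\Phi_0=-\frac12$. Denote by $R_0^*$ and $R_1^*$ the parts of the rays from $z_0$ and $z_1$ to the fixed point $0$. Form a path from the following four pieces.
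\begin{itemize}
\item[(a)] The equipotential arc of $U_0$ from $z_0$ to $\iota(z_0)$ through the lower half-plane, followed by $\iota(R_0^*)$.
\item[(b)] The common landing point of $\iota(R_0^*)$ and $\iota(R_1^*)$, which is a preimage of the fixed point $0$.
\item[(c)] The arc $\iota(R_1^*)$, traversed from this point to $\iota(z_1)$.
\item[(d)] The arc of $\{\re\Phi_0=-\frac12\}$ that starts at $\iota(z_1)$ and follows the curve $\Gamma$ of \eqref{eq:Gamma} down to a fixed level $t=-t_1$.
\end{itemize}
We choose $t_1$ so that $\im\varphi^-(\Gamma(-t_1))<-Y-1$.

By Lemma \ref{lem:spiral}, $R_0^*\cup R_1^*$ accumulates only on
\[
(-\infty,-2]\cup\psi_0(\{\im v\geq\delta\})\cup\{\infty\}.
\]
So the path stays in a fixed compact subset of $\MD$, except near its initial point, where it leaves the slit near $-2$ on the lower side. For a fixed large $m_0$ we can thus pull it back into $S_{-1}$ by the branch of $F^{-m_0}$ close to $g_-^{m_0}$. Apply $\Phi_{-1}-\sigma+m_0$ to the result, and call the image $b_s$.

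The path $b_s:[0,1]\to\C$ depends continuously on $s$ and lies in a fixed compact set. Its initial point has imaginary part $o(1)$, and its terminal point has imaginary part less than $-Y$.

\emph{Step 3: the critical orbit meets the barrier.} Choose an integer $m$ such that, along our path of parameters, $m-\sigma$ passes from the right of this compact set to its left. This is possible for small $r$, and $m\to\infty$ as $r\to0$. Throughout,
\[
-Y\leq\im(m-\sigma)<-\delta.
\]
Consider $b_s(\tau)-(m-\sigma)$ on the product of the parameter path with $[0,1]$. Its real part has opposite signs on one pair of opposite sides, and its imaginary part has opposite signs on the other pair. By the Poincar\'e--Miranda theorem it has a zero.

So there is an admissible sequence in $\MH$ with $m-\sigma\in b_s$. The point $\Phi_{-1}^{-1}(m-m_0)$ belongs to the forward orbit of $c_2$. Hence $f_s^i(c_2)$ lies on one of the four pieces, for some $i\geq\ell$. Passing to a subsequence, we assume that it is always the same piece, and that $\sigma\to\sigma_\infty$ modulo $\Z$.

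\emph{Step 4: each piece gives a contradiction.}

(a) This piece lies in $U_0$, and it meets $R_0$ only at $z_0$. Indeed, $\iota$ preserves the potential, so a common point of $R_0$ and $\iota(R_0)$ would be critical. The piece is also disjoint from all its forward images under $F$. This is because $F$ doubles the potential and maps $\iota(R_0)$ into $R_0$. So the part of $b_s+\sigma$ from its initial point to the integer $m$ satisfies the hypotheses of Lemma \ref{lem:attach}. This contradicts \eqref{eq:notU1}.

(b) This point is in the Julia set, which is impossible.

(c) By \eqref{eq:ell}, the Fatou component $\iota(U_1)$ is periodic. It has the same image as $U_1$, so it equals $U_1$. Then $f_s$ has degree $2$ on the simply connected domain $U_1$, which therefore contains a critical point. Since $c_1\in U_0$, this contradicts \eqref{eq:notU1}.

(d) In the limit, $-\sigma_\infty\equiv\varphi^-(\Gamma(t))$ modulo $\Z$ for some $t\leq y$. The curve $\varphi^-(\Gamma((-\infty,t]))$ lies in $\MO$, and its imaginary part tends to $-\infty$. So $-\sigma_\infty\in\MO^-$. Lemma \ref{lem:confine} now contradicts \eqref{eq:ell}.
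\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is contained in Lemma \ref{lem:crowns}. Part (2) follows from Proposition \ref{prop:barrier} and Lemma \ref{lem:surgery}.

It remains to count the crowns. For $q=2$ there is only $\MB_{1/2}$. Let $q\geq3$. Two hubs at the same fixed point have the same rotation number. Two hubs at different fixed points induce opposite cyclic orders, so they cannot both be positive. Hence $p/q$ is determined by the marked component $\MB_{p/q}$, and there are exactly $\phi(q)$ marked crown components of period $q$. Together with (F3) and Epstein's theorem, this also gives the Corollary.

Exchanging $c_1$ and $c_2$ turns the negative hub of $\MB_{p/q}$ into a positive one. So it sends $\MB_{p/q}$ to $\MB_{-p/q}$, and there are $\phi(q)/2$ crown components in $\MM_2$.
\end{proof}

\begin{thebibliography}{McM88}

\bibitem[AY09]{AY09} M. Aspenberg and M. Yampolsky, \emph{Mating non-renormalizable quadratic polynomials}, Comm. Math. Phys. \textbf{287} (2009).

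\bibitem[DeM07]{DeM07} L. DeMarco, \emph{The moduli space of quadratic rational maps}, J. Amer. Math. Soc. \textbf{20} (2007).

\bibitem[Dou94]{Dou94} A. Douady, \emph{Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. \textbf{49}, 1994.

\bibitem[DH93]{DH93} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993).

\bibitem[DL25]{DL25} D. Dudko and Y. Luo, \emph{Sierpinski carpet hyperbolic components of disjoint type are bounded}, arXiv:2509.25658.

\bibitem[Eps00]{Eps00} A. L. Epstein, \emph{Bounded hyperbolic components of quadratic rational maps}, Ergodic Theory Dynam. Systems \textbf{20} (2000).

\bibitem[FYZ20]{FYZ20} Y. Fu, F. Yang and G. Zhang, \emph{Quadratic rational maps with a $2$-cycle of Siegel disks}, arXiv:2012.10818.

\bibitem[Kiw14]{Kiw14} J. Kiwi, \emph{Puiseux series dynamics of quadratic rational maps}, Israel J. Math. \textbf{201} (2014).

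\bibitem[KR13]{KR13} J. Kiwi and M. Rees, \emph{Counting hyperbolic components}, J. Lond. Math. Soc. \textbf{88} (2013).

\bibitem[Mak00]{Mak00} P. Makienko, \emph{Unbounded components in parameter space of rational maps}, Conform. Geom. Dyn. \textbf{4} (2000).

\bibitem[McM88]{McM88} C. T. McMullen, \emph{Automorphisms of rational maps}, Holomorphic functions and moduli I, Springer, 1988.

\bibitem[Mil93]{Mil93} J. Milnor, \emph{Geometry and dynamics of quadratic rational maps}, Experiment. Math. \textbf{2} (1993).

\bibitem[Mil12]{Mil12} J. Milnor, \emph{Hyperbolic components}, Contemp. Math. \textbf{573}, 2012.

\bibitem[NP19]{NP19} H. Nie and K. M. Pilgrim, \emph{Bounded hyperbolic components of bicritical rational maps}, arXiv:1903.08873.

\bibitem[Ree90]{Ree90} M. Rees, \emph{Components of degree two hyperbolic rational maps}, Invent. Math. \textbf{100} (1990).

\bibitem[Ree14]{Ree14} M. Rees, \emph{A fundamental domain for $V_3$}, M\'em. Soc. Math. Fr. \textbf{139} (2014).

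\bibitem[Shi00]{Shi00} M. Shishikura, \emph{Bifurcation of parabolic fixed points}, The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000.

\bibitem[Sti93]{Sti93} J. Stimson, \emph{Degree two rational maps with a periodic critical point}, Ph.D. thesis, University of Liverpool, 1993.

\bibitem[Tan02]{Tan02} Tan Lei, \emph{On pinching deformations of rational maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem[TY96]{TY96} Tan Lei and Y. Yin, \emph{Local connectivity of the Julia set for geometrically finite rational maps}, Sci. China Ser. A \textbf{39} (1996).

\bibitem[Tim08]{Tim08} V. Timorin, \emph{The external boundary of $M_2$}, Fields Inst. Commun. \textbf{53}, 2008.

\end{thebibliography}

\end{document}
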